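\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ham}{\mathcal H}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Dyadosphere thin shell wormholes are unstable for every equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thin shell wormhole made from two dyadosphere geometries is known to be
stable against radial perturbations if its shell matter is suitably chosen. We
prove that it has an exponentially growing mode for every multipole
$\ell\ge2$, throughout the range of validity of the Euler--Heisenberg
correction. These modes leave the intrinsic geometry and the matter of the shell
unperturbed, so no equation of state can remove them. The proof treats the
coupled gravitational and electromagnetic perturbations exactly at linear order.
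It covers the symmetric Schwarzschild, Reissner--Nordstr\"om and Born--Infeld
wormholes as well. For compact throats we also find the limiting growth rate at
large $\ell$ in closed form.
\end{abstract}

\section{Introduction}

In their model of gamma ray bursts, Ruffini and collaborators \cite{PRX} gave
the name dyadosphere to the layer around a charged black hole in which the
electric field is strong enough to create $e^+e^-$ pairs. Vacuum polarization
alters the Reissner--Nordstr\"om metric there, and the leading correction was
obtained by De Lorenci et al.\ \cite{DL}. Rahaman, Kalam and Rahman \cite{RKR}
joined two copies of the corrected geometry by Visser's surgery \cite{Visser}.
Their main result is a region of parameters in which the resulting wormhole is
linearly stable.

Stability in that work means stability against radial motion, in the sense of
Poisson and Visser \cite{PV}. The radial problem has since been solved for
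general static spherical metrics \cite{Eiroa,GLV}. Charged throats can be
radially stable with a causal sound speed, and some are radially stable for
every barotropic equation of state \cite{ER}. Further stable examples use
negative tension branes \cite{KH} or radius dependent equations of state
\cite{Varela}, recently also in nonlinear electrodynamics \cite{ROAL}.

Less is known about nonradial motion. Yang, Bonga and Pan \cite{YBP} studied
fluid membranes, wormhole throats among them, for $\ell\gg1$. They found a
warping instability when the surface density and pressure have the same sign.
At a throat outside a black hole horizon, however, the signs are opposite.
Pitre, Schneider and Poisson \cite{PSP} found growing modes for all sampled
$\ell\ge2$ for a fluid shell of positive density enclosing flat space. The work
closest to ours concerns a different system. Andrade, Kelly, Marolf and Santos
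\cite{AKMS} derived the boundary condition for vacuum gravity at a wall of fixed
induced metric. They found numerically that the exterior of a spherical wall in
a maximally symmetric spacetime is unstable. Negative kinetic energies near such
walls were noticed in \cite{AKM}.

Our purpose is to decide the stability of the wormhole when nonradial
perturbations are allowed. We show that perturbations which are antisymmetric
between the two sides see the throat as a wall of fixed induced metric, whatever
it is made of. We then prove that this problem has a growing mode for every
$\ell\ge2$ in the presence of mass, charge and vacuum polarization
(Theorem~\ref{t1}), and we determine its frequency at large $\ell$
(Theorem~\ref{t2}).

Section 2 recalls the geometry and section 3 constructs the wormhole. Section 4
contains the stability analysis, and section 5 discusses its consequences and
limits.

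\section{The dyadosphere geometry -- a prelude}

We use geometrized units and signature $(-+++)$. Following \cite{MS}, we
describe nonlinear electrodynamics by a two-form $P_{\mu\nu}$ and a function
$\Ham(P)$ of $P=\frac14P_{\mu\nu}P^{\mu\nu}$. With
$F_{\mu\nu}=\Ham_PP_{\mu\nu}$, the field equations are
\begin{equation}
\nabla_\mu P^{\mu\nu}=0,\qquad dF=0,\qquad
G^\mu{}_\nu=2\left[\Ham_PP^{\mu\alpha}P_{\nu\alpha}
-\delta^\mu_\nu(2P\Ham_P-\Ham)\right].
\end{equation}
We take $\Ham$ smooth, with $\Ham=P+O(P^2)$. The static solution of charge $Q$
is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad P^{tr}=\frac{Q}{r^2},\qquad
[r(1-f)]'=-2r^2\Ham ,
\end{equation}
where $P=-Q^2/2r^4$ and a prime means $\partial_r$. Define
\begin{equation}
h=\Ham_P,\qquad \kappa=1+\frac{2P\Ham_{PP}}{\Ham_P},\qquad
E=\frac{Qh}{r^2},\qquad q=4QE .
\end{equation}
Here $E=-F_{tr}$ is the electric field. Differentiation gives
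\begin{equation}\label{bg}
E'=-\frac{2\kappa E}{r},\qquad q'=-\frac{2\kappa q}{r},\qquad
r^2f''=q+2f-2 .
\end{equation}
Only a region $r\ge a$ will be used, and we assume throughout that
\begin{equation}\label{A}
f>0,\qquad h>0,\qquad \kappa\ge0\qquad\text{for } r\ge a .
\end{equation}
The last two conditions say that $E$ is parallel to the displacement $Q/r^2$ and
is a nondecreasing function of it. They hold at all field strengths in the
Maxwell and Born--Infeld theories.

The dyadosphere metric of \cite{DL,RKR} is the exact solution for
$\Ham=P+2\sigma P^2$, $\sigma\ge0$:
\begin{equation}\label{dy}
f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\sigma Q^4}{5r^6},\qquad
h=1-\frac{2\sigma Q^2}{r^4},\qquad \kappa h=1-\frac{6\sigma Q^2}{r^4}.
\end{equation}
Outside the horizon, \eqref{A} then reduces to $a^4\ge6\sigma Q^2$. The one loop
coefficient is $\sigma=\alpha/(45\pi E_c^2)$, where $\alpha$ is the fine
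structure constant and $E_c$ is the critical field. The condition thus reads
$|Q|/a^2\le\sqrt{15\pi/2\alpha}\,E_c\approx57E_c$, which extends well beyond the
range in which the expansion can be trusted.

The Euler--Heisenberg and Born--Infeld Lagrangians also depend on the square of
$F_{\mu\nu}{*F}^{\mu\nu}$. This invariant vanishes on the background and, to
first order, for all perturbations considered below. It therefore plays no role.

\section{Surgery and thin shell wormhole construction}

Take two copies $M^\pm$ of the region $r\ge a$ and identify their boundaries to
form the throat $\Sigma$. Let both unit normals $n^\pm$ point towards increasing
$r$. The induced metric $\gamma_{ij}$ and the pullback of $F$ must agree on the
two sides. The surface stress and current are
\begin{equation}\label{junc}
8\pi S_{ij}=-\sum_\pm\left(\mathcal K^\pm_{ij}-\mathcal K^\pm\gamma_{ij}\right),
\qquad 4\pi J^i=\sum_\pm P_\pm^{i\mu}n^\pm_\mu ,
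\end{equation}
where $\mathcal K^\pm_{ij}$ are the extrinsic curvatures. For the static throat,
the surface density and pressure are
\begin{equation}\label{sp}
\sigma_s=-\frac{\sqrt f}{2\pi a},\qquad p=\frac{2f+af'}{8\pi a\sqrt f}.
\end{equation}

The metric does not fix the relative sign of the two charges, and we treat both
choices.
\begin{itemize}
\item \emph{Neutral shell.} The charges are $Q$ and $-Q$. The flux passes
through the throat, and the shell has no electromagnetic coupling.
\item \emph{Charged shell.} Both charges are $Q$, and the shell carries $2Q$.
\end{itemize}
About the shell matter we assume only minimal coupling. That is, $S_{ij}$, $J^i$
and the matter equations involve only fields living on $\Sigma$, the induced
metric and, for a charged shell, the pulled back electromagnetic field. This
includes fluids with any equation of state (even one depending on the areal
radius), viscous and elastic media, and branes.

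For a barotropic fluid with $\beta^2=dp/d\sigma_s$, the known condition for
radial stability \cite{Eiroa} is
\begin{equation}
f''-\frac{f'^2}{2f}+(1+2\beta^2)\frac{af'-2f}{a^2}>0\qquad\text{at } r=a .
\end{equation}
It can be met by a choice of $\beta^2$ whenever $af'\ne2f$.

We call the throat \emph{attractive} if $f'(a)\ge0$.

\begin{lemma}\label{l1}
For an attractive throat, $f'\ge0$ and $f\le1$ for all $r\ge a$.
\end{lemma}

\begin{proof}
Suppose $(r_1,r_2)$ is a maximal interval on which $f'<0$. Then $f'(r_1)=0$ and
$f''(r_1)\le0$. By \eqref{bg}, $q$ is nonincreasing, so $r^2f''$ is strictly
decreasing on the interval. Hence $f''<0$ there. This forces $r_2=\infty$ and
$f\to-\infty$, contrary to $f\to1$. So $f$ is nondecreasing, with limit $1$.
\end{proof}

The same argument can be started at the outermost horizon, provided $h>0$ and
$\kappa\ge0$ outside it. Every throat outside such a horizon is therefore
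attractive. For \eqref{dy} one sees directly that $f'(a)\ge0$ if $M>0$ and
$a\ge Q^2/M$. This includes all throats outside the Reissner--Nordstr\"om
horizon, as prescribed in \cite{RKR}.

\section{Stability analysis}

\subsection{Perturbations of each side}

Fix a spherical harmonic $Y=Y_{\ell m}$ with $\ell\ge2$, and put
\begin{equation}
L=\ell(\ell+1),\qquad \lambda=L-2,\qquad \Lambda=L-2f+rf',\qquad b=\lambda+q .
\end{equation}
By \eqref{bg}, $(r\Lambda)'=b$. We work with multipoles for which $\Lambda>0$ on
$r\ge a$. This is true for all large $\ell$. For an attractive throat it is true
for all $\ell\ge2$, by Lemma~\ref{l1}.

We use the even parity equations of Moreno and Sarbach \cite{MS}. In the
Regge--Wheeler gauge, with $A,B$ denoting angular indices,
\begin{gather}
\delta g=\left(fH\,dt^2+2H_1\,dt\,dr+f^{-1}H\,dr^2+r^2K\,d\Omega^2\right)Y,
\label{ans}\\
\sqrt{-g}\,P^{tr}=(Q-L\phi Y)\sin\theta,\qquad \delta F_{AB}=0,\\
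\delta F_{tA}=hf\phi'\,\partial_AY,\qquad
\delta F_{rA}=hf^{-1}\partial_t\phi\,\partial_AY,\\
fH_1=\partial_t(\zeta+rK),\qquad H=\zeta'+rK'-4E\phi .\label{H}
\end{gather}
For time dependence $e^{-i\omega t}$, with $z=\omega^2$, equations (34), (43)
and (44) of \cite{MS} read
\begin{gather}
(fh\phi')'+\frac{zh\phi}{f}=\frac{\kappa h}{r^2}(L\phi+QK),\label{M1}\\
2rf(\zeta'-4E\phi)+L\zeta+r\Lambda K=0,\label{M2}\\
\frac1{r^2}\left[r^2f(\zeta'-4E\phi)\right]'+4fE\phi'
+\frac{bK+4LE\phi}{r}+\frac{z\zeta}{f}=0 .\label{M3}
\end{gather}

We need to know that these three equations imply all the others. Equation
\eqref{M1} is the only electromagnetic equation not solved by the ansatz. Once
it holds, the residual $\mathcal R_{\mu\nu}$ of the linearized Einstein
equations is divergence free. Equations \eqref{ans} and \eqref{H} make
$\mathcal R_{tA}$ and the trace free part of $\mathcal R_{AB}$ vanish. The $t$
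and $r$ derivatives of \eqref{M2} are the $tr$ and $tt$ equations. Write the
remaining components as $\mathcal R^r{}_r=R_1Y$,
$\mathcal R_{rA}=R_2\partial_AY$ and $\mathcal R^\theta{}_\theta=R_3Y$. Equation
\eqref{M3} is the combination $rR_1+2fR_2=0$, and the divergence identities are
\[
R_3=-\frac{(r^2fR_2)'}{r^2},\qquad
\frac{(r^2R_1)'}{r^2}+\frac{f'R_1}{2f}-\frac{LR_2}{r^2}-\frac{2R_3}{r}=0 .
\]
Eliminating $R_2$ and $R_3$ leaves $\Lambda R_1=0$. Hence $\mathcal R=0$.

As in \cite{MS}, set $\zeta=r\Lambda\chi$ and $\phi=\eta+Q\chi$. We also
introduce
\begin{equation}
n=\frac{\lambda\chi-4E\eta}{\Lambda},\qquad u=f(r\chi'+n),\qquad
w=f\Big(\eta'-\frac{Qn}{r}\Big).
\end{equation}
These definitions give
\begin{equation}\label{id}
b\chi-4E\phi=\Lambda n,\qquad f(\zeta'-4E\phi)=\Lambda u,\qquad
f\phi'=w+\frac{Qu}{r}.
\end{equation}
Equation \eqref{M2} becomes $K=-2u-L\chi$. Substituting in \eqref{M3} and then
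in \eqref{M1}, and using \eqref{bg} and $r\Lambda'=b-\Lambda$, we obtain
\begin{equation}\label{sys}
(ru)'=N-\frac{zr^2\chi}{f},\qquad
(hw)'=-EN+\frac{\kappa hL\eta}{r^2}-\frac{zh\eta}{f},
\end{equation}
where $N=(\lambda u-4Erw)/\Lambda+Ln$.

Let $x=\int_a^rdr/f$ and $Z=(\Psi,\Phi)=(\sqrt\lambda\,r\chi,\,2\sqrt h\,\eta)$.
Then \eqref{sys} is the pulsation equation of \cite{MS},
\begin{equation}\label{schr}
-Z_{xx}+UZ=zZ .
\end{equation}
With $W=L-2f-rf'+2fb/\Lambda$, the symmetric matrix $U$ has entries
\begin{equation}\label{U}
\begin{gathered}
U_{11}=\frac{r_{xx}}{r}+\frac{f\lambda W}{r^2\Lambda},\qquad
U_{12}=-\frac{2fQ\sqrt{\lambda h}\,(W+2f\kappa)}{r^3\Lambda},\\
U_{22}=\frac{(\sqrt h)_{xx}}{\sqrt h}+\frac{f\kappa L}{r^2}
+\frac{fq\,(W+4f\kappa)}{r^2\Lambda}.
\end{gathered}
\end{equation}
It is smooth, and $U=O(x^{-2})$ at infinity.

\subsection{Matching across the throat}

On $M^+$ take a solution $(\delta g,\delta P)$ of the above form, and move the
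boundary to $r=a+\xi Y$. The induced metric changes by
\[
\delta\gamma_{tt}=(fH-f'\xi)Y,\qquad \delta\gamma_{tA}=0,\qquad
\delta\gamma_{AB}=(K+2\xi/a)Y\gamma_{AB}.
\]
Choose $\xi=-aK/2$. Then $\delta\gamma_{ij}=0$ exactly when
\begin{equation}\label{bcg}
fH+\tfrac12af'K=0\qquad\text{at } r=a .
\end{equation}
The pullback of $*P$ is unperturbed if $\phi(a)=0$. The pullback of $F$ changes
only in its $tA$ component, by $(hf\phi'-E\xi)\partial_AY$. Accordingly we
impose, at $r=a$,
\begin{equation}\label{bce}
\phi=0\quad\text{(neutral shell)},\qquad
hf\phi'+\tfrac12aEK=0\quad\text{(charged shell)}.
\end{equation}

\begin{lemma}\label{l2}
A solution on $M^+$ obeying \eqref{bcg} and \eqref{bce} extends to a solution of
the linearized field, junction and shell equations of the wormhole, with the
shell matter unperturbed.
\end{lemma}

\begin{proof}
On $M^-$ take $(-\delta g,-\delta P,-\xi)$ for the charged shell. For the
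neutral shell take its charge conjugate $(-\delta g,+\delta P,-\xi)$. In both
cases $\delta\gamma_{ij}=0$ on each side, and linearity gives
$\delta\mathcal K^-_{ij}=-\delta\mathcal K^+_{ij}$. So \eqref{junc} holds with
$\delta S_{ij}=0$.

For the charged shell, the pullback of $F$ is unperturbed on each side, and the
two contributions to $\delta J^i$ cancel. For the neutral shell, the perturbed
pullbacks of $F$ are equal, and each contribution to $\delta J^i$ vanishes.

Thus nothing to which the matter couples has changed, and the unperturbed matter
fields still solve their equations. The balance of normal forces on the shell is
not a further condition, since it follows from \eqref{junc} and the Gauss
constraints.
\end{proof}

\subsection{Kinetic and potential energy}

For $v=(\chi,\eta)$ define the Hermitian forms
\begin{align}
\|v\|^2&=\int_a^\infty\left(\lambda r^2|\chi|^2+4h|\eta|^2\right)\frac{dr}{f}
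=\int_0^\infty|Z|^2dx,\\
V_b(v)&=\int_a^\infty\left[\frac{\lambda|u|^2+4h|w|^2}{f}+L\Lambda|n|^2
+\frac{4\kappa hL}{r^2}|\eta|^2\right]dr,\\
T(v)&=\|v\|^2-\mu|\chi(a)|^2,\label{T}\\
V(v)&=V_b(v)-\left[\nu|\chi|^2-4aLE\re(\bar\chi\eta)\right]_{r=a},
\end{align}
with the constants
\begin{equation}
\mu=\frac{a^3\Lambda}{f}\bigg|_{r=a}>0,\qquad
\nu=\left[\frac{aL}{2}(\lambda-q)+\frac{a^2Lf'\Lambda}{4f}\right]_{r=a}.
\end{equation}
Their domain $\mathcal D$ consists of those $v$ for which $Z$ lies in the
Sobolev space $H^1(0,\infty)$, with norm $\|v\|_1$. For the neutral shell we add
the restriction $\eta(a)=-Q\chi(a)$. We write $\langle y,v\rangle$, $T(y,v)$ and
so on for the associated sesquilinear forms, linear in $v$.

We claim that our boundary value problem is
\begin{equation}\label{weak}
V(y,v)=z\,T(y,v)\qquad\text{for all } y\in\mathcal D .
\end{equation}
Test functions supported in $r>a$ give exactly \eqref{sys}, so solutions of
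\eqref{weak} are smooth. Integration by parts then leaves the condition
$\bar\chi_yB_1+\bar\eta_yB_2=0$ at $r=a$, where
\begin{equation}
B_1=\lambda au+(\nu-\mu z)\chi-2aLE\eta,\qquad B_2=4hw-2aLE\chi .
\end{equation}
On the other hand, \eqref{H}, \eqref{id} and \eqref{sys} give
$fH=rf'u-2fN+fLn+2zr^2\chi$. Therefore
\begin{equation}
B_1-QB_2=-\frac{a\Lambda}{2f}\left(fH+\tfrac12af'K\right),\qquad
B_2=4\left(hf\phi'+\tfrac12aEK\right).
\end{equation}
For the neutral shell \eqref{weak} requires $B_1-QB_2=0$, and for the charged
shell it requires $B_1=B_2=0$. Together with the definition of $\mathcal D$,
these are \eqref{bcg} and \eqref{bce}, as claimed. As a check, for $Q=0$ the
condition $B_1=0$ is the four dimensional case of (2.42)--(2.44) in \cite{AKMS}.

The forms have two properties that we shall use. First, by \eqref{A},
\begin{equation}\label{pos}
T(v)=\|v\|^2\quad\text{and}\quad V(v)\ge0\qquad\text{whenever }\chi(a)=0 .
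\end{equation}
Second, we have
\begin{equation}\label{tr}
(\sqrt\lambda\,u,\,2\sqrt h\,w)=Z_x+O(|Z|),\qquad
|Z(0)|^2\le2\|v\|\,\|v\|_1 .
\end{equation}
Hence $T$ and $V$ are bounded on $\mathcal D$, and for some constant $C$,
\begin{equation}\label{gar}
\|v\|_1^2\le2V(v)+C\|v\|^2 .
\end{equation}

\subsection{Existence of a growing mode}

The throat contributes to the kinetic energy \eqref{T} with a negative sign. The
next lemma exploits this. Its idea is that of Pontryagin's theorem on indefinite
inner products \cite{Pont}, but we give a direct proof.

\begin{lemma}\label{l3}
Problem \eqref{weak} has a solution $z\in\mathbb C$, $v\in\mathcal D$ with
$\chi(a)=1$ and $\|v\|^2\le\mu$. For any such solution, $z\notin(0,\infty)$.
\end{lemma}

\begin{proof}
Choose $g\in\mathcal D$ with $\chi_g(a)=1$, supported so close to the throat
that $\|g\|^2\le\mu/4$. Let $\mathcal D_j$ be increasing finite dimensional
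subspaces which contain $g$ and have dense union. On $\mathcal D_j$ the form $T$
is negative on $g$ and positive definite on a hyperplane. So it is nondegenerate,
with exactly one negative direction. The relation $V(y,v)=T(y,A_jv)$ then defines
a $T$-symmetric operator $A_j$ on $\mathcal D_j$.

This operator has an eigenvector with $T\le0$. To see this, take any
eigenvector. If $T>0$ on it, pass to its $T$-orthogonal complement. That
subspace is invariant and nondegenerate, and it still has one negative
direction. Repeating the step gives the required eigenvector, at the latest in
dimension one.

Call this eigenvector $v_j$ and its eigenvalue $z_j$. Since $T(v_j)\le0$, we can
normalize $\chi_j(a)=1$, and then $\|v_j\|^2\le\mu$. It follows that
$|T(v_j)|\le\mu$ and $|T(g,v_j)|\ge\mu/2$. Testing the eigenvalue equation with
$g$ and with $v_j$, and using \eqref{gar}, we get
\[
|z_j|\le C\|v_j\|_1,\qquad \|v_j\|_1^2\le2\mu|z_j|+C\mu ,
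\]
with $C$ independent of $j$. Both sequences are therefore bounded. Along a
subsequence, $z_j\to z$ and $v_j\to v$ weakly in $\mathcal D$. The limit solves
\eqref{weak} and has $\|v\|^2\le\mu$. Boundary values are continuous linear
functionals on $H^1$, so $\chi(a)=1$.

Suppose now that $z>0$, and put $I=|Z_x|^2+z|Z|^2$. Equation \eqref{schr} gives
$|I_x|\le|U|\,I/\sqrt z$. Since $U$ is integrable and $I(0)>0$, the function $I$
is bounded below by a positive constant. This contradicts $Z\in H^1$.
\end{proof}

It remains to exclude $z=0$.

\begin{lemma}\label{l4}
For an attractive throat, the solution of Lemma~\ref{l3} has $z\ne0$.
\end{lemma}

\begin{proof}
Consider a real trial function $g=(\chi,-Q\chi)$ with $\chi(a)=1$. It is
admissible for both types of shell. By \eqref{id} it has $n=b\chi/\Lambda$ and
$w=-Qu/r$, so that
\[
V(g)=\int_a^\infty\left[\frac{bu^2}{f}+\frac{Lb^2\chi^2}{\Lambda}
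+L\kappa q\chi^2\right]dr
-\left[\frac{aLb}{2}+\frac{a^2Lf'\Lambda}{4f}\right]_{r=a}.
\]
Write $-aLb(a)/2$ as the integral of
\[
\frac L2(rb\chi^2)'=\frac L2(b-2\kappa q)\chi^2
+Lb\chi\Big(\frac uf-\frac{b\chi}{\Lambda}\Big).
\]
The terms containing $\kappa$ and $1/\Lambda$ cancel, and we are left with
\begin{equation}\label{neg}
V(g)=\int_a^\infty\frac{b}{4f}\left[(2u+L\chi)^2-L(L-2f)\chi^2\right]dr
-\frac{a^2Lf'\Lambda}{4f}\bigg|_{r=a}.
\end{equation}
Now choose
\[
\chi=\frac{a\Lambda(a)}{r\Lambda(r)}
\exp\Big(-\int_a^r\frac{L\,d\tilde r}{2\tilde rf(\tilde r)}\Big).
\]
This function decays like $r^{-1-L/2}$, so $g\in\mathcal D$, and it satisfies
$2u+L\chi=0$. Since $f\le1$ and $f'(a)\ge0$, equation \eqref{neg} gives
$V(g)<0$.

If $z=0$, then $V(y,v)=0$ for every $y$, and so $V(g)=V(g-v)$. But the $\chi$
component of $g-v$ vanishes at the throat, so $V(g-v)\ge0$ by \eqref{pos}. This
is a contradiction.
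\end{proof}

\begin{theorem}\label{t1}
Assume \eqref{A} and $f'(a)\ge0$. Let the shell be neutral or charged, and made
of any minimally coupled matter. Then for every $\ell\ge2$ and every $m$, the
linearized equations of the wormhole have a solution proportional to
$e^{-i\omega t}$ with $\im\omega>0$. The solution is smooth on each side, decays
exponentially at both spatial infinities, and is not pure gauge. Its frequency
does not depend on the equation of state.
\end{theorem}

\begin{proof}
Lemmas~\ref{l3} and \ref{l4} give $z\notin[0,\infty)$, so $z$ has a square root
with $\im\omega>0$. Lemma~\ref{l2} extends the solution across the throat.
Because $U$ is integrable, \eqref{schr} has a basis of solutions behaving as
$e^{\pm i\omega x}$. A square integrable solution therefore decays
exponentially. For $\ell\ge2$ the Regge--Wheeler gauge is completely fixed, so a
pure gauge solution would have $H=K=\phi=0$. Equations \eqref{H} and \eqref{M2}
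would then give $\zeta=0$, contrary to $\chi(a)=1$.
\end{proof}

\subsection{Frequency and growth rate at large $\ell$}

We now drop the assumption $f'(a)\ge0$. Define the real numbers
\begin{equation}
c^2=\frac{p}{|\sigma_s|}=\frac{2f+af'}{4f}\bigg|_{r=a},\qquad
\Omega^2=\frac{f(a)\,c^2}{a^2},
\end{equation}
both of which have the sign of $p$.

\begin{theorem}\label{t2}
Assume \eqref{A}. For large $\ell$, let $z=\omega_\ell^2$, $\im\omega_\ell\ge0$,
be given by Lemma~\ref{l3}.

(i) We have $\omega_\ell^2/L\to\Omega^2$. Hence, if $p\ne0$, the wormhole has a
growing mode for every sufficiently large $\ell$.

(ii) If $\Omega^2>\sup_{r\ge a}\left[\max(1,\kappa)f/r^2\right]$, then
\begin{equation}\label{rate}
\lim_{\ell\to\infty}\im\omega_\ell=
\left[\frac{f}{2a}\sqrt{1-\frac1{c^2}}
+\epsilon\,\frac{QE}{2ac\sqrt{c^2-\kappa}}\right]_{r=a},
\end{equation}
where $\epsilon=0$ for the neutral shell and $\epsilon=1$ for the charged shell.
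\end{theorem}

\begin{proof}
All constants in this proof are independent of $L$. We have $\Lambda=L+O(1)$,
$\mu=a^3L/f(a)+O(1)$ and $\nu/\mu=L\Omega^2+O(1)$.

(i) Put $s=1+|z|/L$. The first relation in \eqref{tr} is uniform in $L$, and
$\|v\|^2\le\mu$. So \eqref{tr} gives
\[
|\eta(a)|\le CL^{1/4}\left(V_b(v)+L\right)^{1/4}.
\]
The identity $V(v)=zT(v)$ gives $V_b(v)\le C(L^2s+L|\eta(a)|)$. Combining the
two bounds by Young's inequality, we find
\[
V_b(v)\le CL^2s,\qquad |\eta(a)|\le CL^{3/4}s^{1/4}.
\]
Now test \eqref{weak} with $g=(\chi_g,-Q\chi_g)$, where
$\chi_g=\max\{0,\,1-\sqrt L\,(r-a)/a\}$. The result is
\[
\mu z-\nu=z\langle g,v\rangle-V_b(g,v)-2aLE(a)\left(\eta(a)-Q\right).
\]
Since $\|g\|^2=O(L^{1/2})$ and $V_b(g)=O(L^{3/2})$, the Cauchy--Schwarz
inequality bounds the right side by $CL^{7/4}s$. Thus
$|z/L-\Omega^2|\le CL^{-1/4}s$. It follows that $s$ is bounded and
$z/L\to\Omega^2$. If $p\ne0$, then $z\ne0$ for large $\ell$, and the proof of
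Theorem~\ref{t1} applies.

(ii) Here $\re z>0$ for large $\ell$, so $z$ is not real, by Lemma~\ref{l3}.
After complex conjugation we may assume $\im z>0$. The imaginary part of
$V(v)=zT(v)$ gives $\|v\|^2=\mu$. Integrating \eqref{schr} against $Z^\dagger$
then gives
\begin{equation}\label{flux}
\mu\im z=\im(Z^\dagger Z_x)\big|_{x=0}.
\end{equation}

To evaluate this flux, let $U_0=fr^{-2}\,\mathrm{diag}(1,\kappa)$ and
$k=\mathrm{diag}(k_1,k_2)=(z-LU_0)^{1/2}$, with the principal root. By (i) and
the hypothesis, $\re k_j\ge\sqrt L/C$ and $\im k_j\ge0$ for all $x$. Define the
matrices
\[
G=U-LU_0-ik_x,\qquad R_{jl}=\frac{G_{jl}}{i(k_j+k_l)},
\]
and let $\rho=(1+x)^{-2}$. By \eqref{U}, both $G$ and $G_x$ are
$O(\sqrt L\,\rho)$. Hence $R$ and $R_x$ are $O(\rho)$. By \eqref{schr}, the
vector $\Xi=Z_x-(ik+R)Z$ obeys
\[
\Xi_x=-(ik+R)\,\Xi-(R_x+R^2)Z .
\]
Since $\im k_j\ge0$, this implies $|\Xi|_x\ge-C\rho\,(|\Xi|+|Z|)$. Also
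$\Xi\to0$ at infinity. Gronwall's inequality, applied inwards from infinity,
gives
\[
|\Xi(0)|\le C\int_0^\infty\rho\,|Z|\,dx\le C\|v\|\le C\sqrt L .
\]
Consequently
\begin{equation}\label{out}
Z_x=ikZ+O\big(|Z|+\sqrt L\big)\qquad\text{at } x=0 .
\end{equation}

At the throat $\Psi=a\sqrt\lambda$. For the neutral shell,
$\Phi=-2Q\sqrt h=O(1)$. For the charged shell, $B_2=0$ gives
$\Phi_x=aLE/\sqrt h+O(1+|\Phi|)$, and then \eqref{out} gives
$\Phi=aLE/(ik_2\sqrt h)+O(1)$. We insert these values in \eqref{flux} and use
$a^2E^2/h=QE$. This yields
\[
\mu\im z=L^{3/2}\left[a\sqrt{f(c^2-1)}
+\epsilon\,\frac{aQE}{\sqrt{f(c^2-\kappa)}}+o(1)\right]_{r=a}.
\]
Finally, $\im\omega_\ell=\im z/(2\re\omega_\ell)$ and
$\re\omega_\ell/\sqrt L\to c\sqrt{f(a)}/a$. These give \eqref{rate}.
\end{proof}

For example, take the Schwarzschild wormhole. Then $\Omega^2=(a-M)/2a^3$, which
exceeds $\max(f/r^2)=1/27M^2$ when $2M<a<3M$. For all these throats,
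\begin{equation}
\lim_{\ell\to\infty}\im\omega_\ell=\frac{a-2M}{2a^2}\sqrt{\frac{3M-a}{a-M}} .
\end{equation}
At $a=5M/2$ the limiting e-folding time is $25\sqrt3\,M$, or about $0.2$ ms per
solar mass.

\section{Discussion}

Every dyadosphere wormhole with $|Q|\le M$, with its throat outside the horizon
and with $a^4\ge6\sigma Q^2$, is linearly unstable in each multipole $\ell\ge2$.
In this range, no part of the radial stability region of \cite{RKR} survives
nonradial perturbations. The same holds for the Schwarzschild,
Reissner--Nordstr\"om and Born--Infeld wormholes cut from black hole exteriors,
including the extremal ones. It also holds for the overcharged throats of
\cite{ER} that are radially stable for every $\beta^2$, since these have
$af'=2f>0$. By electric--magnetic duality \cite{MS}, the results for neutral
shells carry over to magnetic wormholes whose dual theory satisfies the
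assumptions of section 2.

The cause of the instability is the negative term in \eqref{T}. Bending a throat
of negative mass carries negative kinetic energy. For $p>0$ and large $\ell$ the
bending wave travels with speed $c$, so its frequency is real at leading order
and the warping criterion of \cite{YBP} is not met. But the wave radiates
positive energy to infinity, and its amplitude therefore grows. The mechanism
resembles the radiation driven instability of rotating stars \cite{FS}. For
$p<0$, Theorem~\ref{t2}(i) gives a growth rate proportional to $\ell$, in
agreement with \cite{YBP}.

Some cases lie outside the theorems. For a dust throat, $p=0$, which is never
attractive, we have not excluded $z=0$. If that occurs, $t\,v$ solves the time
dependent equations, so there is still a linearly growing perturbation. The range
$a^4<6\sigma Q^2$ of \eqref{dy}, which contains the values used for the second
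figure of \cite{RKR}, violates \eqref{A}. The exterior then contains a layer with
$\kappa<0$, a condition known to destabilize black hole exteriors at large
$\ell$ \cite{MS}.

Our results concern modes of the linearized equations, and they do not determine
the nonlinear end state. They also rely on the reflection symmetry of the
background and on minimal coupling. Asymmetric wormholes, and shells whose stress
depends on their extrinsic curvature, remain to be examined.

\end{document}
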